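\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\erf}{erf}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\dd{\mathrm{d}}

\title{Vanishing corrections in a linear model of FKPP fronts:\\
a short proof from the first passage equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ solve $\partial_t h=\partial_x^2h+h$ to the right of an absorbing
boundary $m(t)=2t-\frac32\log(t+1)+a+r(t)$, where $r(t)\to0$, from an initial
condition which is $\cO(x^\nu e^{-x})$ with $\nu<-2$. Berestycki, Brunet,
Harris and Roberts found the large time expansion of $h(m(t)+x,t)$, including
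the Ebert--van Saarloos term $-3\sqrt{\pi/t}$ and the term of order
$t^{1+\nu/2}$ which competes with it. We give a short proof of their theorem,
with the same hypotheses, constants and error terms. Their estimates on Bessel
bridges are replaced by a scalar integral equation for the density of the
absorption time, which we iterate at most three times.
\end{abstract}

\section{Introduction}

Started from a steep initial condition, the solution of the FKPP equation
$\partial_th=\partial_x^2h+h-h^2$ forms a front located at
\[
2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t}+\cdots.
\]
The logarithm is due to Bramson \cite{Bra83}. The vanishing term was predicted
by Ebert and van Saarloos \cite{EvS00}. For compact perturbations of a step it
was proved by Nolen, Roquejoffre and Ryzhik \cite{NRR19}, and Graham
\cite{Gra19} carried the expansion further.

The same terms arise when the non-linearity is replaced by an absorbing
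boundary, and this linear model is our only subject. Henderson \cite{Hen16}
treated it for compactly supported data and an explicit family of boundaries,
by a spectral decomposition in self-similar variables. Berestycki, Brunet,
Harris and Roberts \cite{BBHR17} allowed general boundaries and initial
conditions with tails. Their main result is Theorem~2 of that paper, and we
know of no other proof in this generality. The Laplace transform method of
\cite{BD15,BBD18} reaches such expansions quickly, but not rigorously; its
rigorous use in \cite{BPT25} concerns a free boundary, located up to $o(1)$.

The proof in \cite{BBHR17} writes the solution as an exponential functional of
a Bessel bridge. It then needs pathwise couplings between bridges, uniform
bounds on their fluctuations and, as its hardest step, a sharp decorrelation
estimate between the functional and the position of the path.

We work instead with one real random variable, the time $\tau$ at which a
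Brownian motion meets the boundary. The strong Markov property expresses both
the solution and the density of $\tau$ by the same formula, an integral against
the law of $\tau$. The sign of the kernel gives an a priori bound at once.
Taylor's formula then reduces the equation to one whose kernel $J$ is explicit
and gains a factor $t^{-1/2}$ at each use. The constant $3\sqrt\pi$ is the
integral of $J$.

The starting identities are classical. They go back at least to Fortet
\cite{For43} and, for the density, to Ricciardi, Sacerdote and Sato
\cite{RSS84}; see Peskir \cite{Pes02}. The leading behaviour of $\P(\tau>t)$
for slowly moving boundaries was studied by Uchiyama \cite{Uch80} and Novikov
\cite{Nov81}, and the role of the mean position at time $\tau$ as the leading
constant is known from Novikov's work. What we add is the second order analysis
of the integral equation. None of these results is assumed below: we use only
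textbook facts on Brownian motion \cite{RY99}.

\section{The problem and the main result}

Given $m:[0,\infty)\to\R$ with $m(0)=0$ and a bounded measurable $h_0$ on
$(0,\infty)$, consider
\begin{equation}\label{pde}
\partial_th=\partial_x^2h+h\quad\text{for }x>m(t),\qquad
h\big(m(t),t\big)=0,\qquad h(x,0)=h_0(x).
\end{equation}
All our Brownian motions have variance $2t$ at time $t$, and $B$ starts from
$y$ under $\P_y$. As in \cite{BBHR17}, the solution of \eqref{pde} means the
one given by the killed heat kernel:
\begin{equation}\label{killed}
h(x,t)\,\dd x=e^t\int_0^\infty\dd y\,h_0(y)\,
\P_y\big(B_t\in\dd x,\ B_s>m(s)\ \forall s\le t\big).
\end{equation}
With $\xi^{(y)}$ a Bessel-3 process started from $y$, in the same
normalization, the amplitude found in \cite{BBHR17} is
\begin{equation}\label{alpha}
\begin{gathered}
\alpha=\frac{e^{-a-\Delta}}{2\sqrt\pi}\int_0^\infty\dd y\,h_0(y)\,ye^y\,
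\psi_\infty(y),\qquad\text{where}\\
\Delta=\frac14\int_0^\infty\dd s\,\big(m'(s)-2\big)^2,\qquad
\psi_\infty(y)=\E\Big[e^{\frac12\int_0^\infty\dd s\,m''(s)(\xi^{(y)}_s-y)}\Big].
\end{gathered}
\end{equation}

\begin{thm}[{\cite[Theorem 2]{BBHR17}}]\label{main}
Let $h_0$ be bounded, with $h_0(x)=\cO(x^\nu e^{-x})$ as $x\to\infty$ for some
$\nu<-2$. Let
\[
m(t)=2t-\frac32\log(t+1)+a+r(t),
\]
where $r$ is of class $C^2$, $r(0)=-a$, $r(t)\to0$ and
$r''(t)=\cO(t^{-2-\eta})$ for some $\eta>0$. Assume $\alpha\ne0$. For each
$x\ge0$, as $t\to\infty$,
\begin{equation}\label{main1}
h\big(m(t)+x,t\big)=\alpha xe^{-x}\Big[1-r(t)-\frac{3\sqrt\pi}{\sqrt t}
+\cO\big(t^{1+\frac\nu2}\big)+\cO\big(t^{-\frac12-\eta}\big)
+\cO\Big(\frac{\log t}t\Big)+\cO\big(r(t)^2\big)\Big].
\end{equation}
When moreover $h_0(x)\sim Ax^\nu e^{-x}$ with $A>0$ and $-4<\nu<-2$,
\begin{equation}\label{main2}
h\big(m(t)+x,t\big)=xe^{-x}\Big[\alpha\Big(1-r(t)-\frac{3\sqrt\pi}{\sqrt t}\Big)
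-bt^{1+\frac\nu2}+o\big(t^{1+\frac\nu2}\big)+\cO\big(t^{-\frac12-\eta}\big)
+\cO\big(r(t)^2\big)\Big],
\end{equation}
where $b=-\frac{A}{\sqrt{4\pi}}e^{-a}2^{\nu+1}\Gamma\big(1+\frac\nu2\big)>0$.
\end{thm}

\noindent\textbf{Remarks.}
\begin{itemize}
\item For $\nu<-3$, the terms of order $t^{-1/2}$ cancel exactly when
$r(t)\sim-3\sqrt{\pi/t}$. This is the Ebert--van Saarloos correction for the
linear model.
\item We assume from now on that $\eta\le\frac12$. Nothing is lost, since in
both formulae an error $\cO(1/t)$ is absorbed by the other error terms.
\item The letter $C$ and the constants in $\cO(\cdot)$ may depend on $h_0$, $m$
and $x$. They are never random.
\end{itemize}

\section{Writing the solution as an expectation over a hitting time}

Put $\delta(t)=m(t)-2t$. Since $r''$ is integrable, $r'$ has a limit, which
must be $0$. Hence $r'(t)=\cO(t^{-1-\eta})$ and $r(t)=\cO(t^{-\eta})$. In
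particular $|\delta'(s)|\le C/(1+s)$, so that for all $s,t>0$,
\begin{equation}\label{delta}
|\delta(s)|\le C\log(1+s),\qquad
|\delta(s)-\delta(t)|\le C\min\big(|t-s|,\,|\log(s/t)|\big).
\end{equation}

The function $u(z,t)=e^zh(2t+z,t)$ solves the heat equation for $z>\delta(t)$,
with initial condition $u_0(y)=e^yh_0(y)=\cO(y^\nu)$. Extend it by $0$ to
$z\le\delta(t)$. Our main estimate, \eqref{final} below, is linear in $h_0$. By
separating the positive and negative parts and normalizing, we may therefore
assume until it is proved that \emph{$u_0$ is a probability density}.

Let $B_0$ have density $u_0$ under $\P$, so that $\E[B_0]<\infty$, and set
\[
\tau=\inf\{s:B_s=\delta(s)\},\qquad Y=B_0-\delta(t),\qquad
Z=B_\tau-\delta(t)=\delta(\tau)-\delta(t).
\]
We have $0<\tau<\infty$ almost surely, because $B_0>0$ and
$\liminf_{s\to\infty}B_s/\sqrt s=-\infty$. Removing the drift $2$ from
\eqref{killed} shows that $u(\cdot,t)$ is the density of $B_t$ on the event
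$\{\tau>t\}$. For $x>0$, define
$F_x(t)=2\sqrt\pi\,t^{3/2}u(\delta(t)+x,t)/x$. Then
\begin{equation}\label{hF}
h\big(m(t)+x,t\big)=\frac{e^{-a}}{2\sqrt\pi}\,xe^{-x}\,e^{-r(t)}
\Big(1+\frac1t\Big)^{3/2}F_x(t).
\end{equation}

Write $g_s(z)=e^{-z^2/4s}/\sqrt{4\pi s}$. The formula
$\sinh c=\frac c2\int_{-1}^1\dd\lambda\,e^{-\lambda c}$ gives
\begin{equation}\label{defR}
g_s(z-x)-g_s(z+x)=\frac{xz\,R_x(z,s)}{2\sqrt\pi\,s^{3/2}},\qquad
R_x(z,s):=\frac12\int_{-1}^1\dd\lambda\,
e^{-\frac{(z+\lambda x)^2}{4s}}\,e^{-\frac{(1-\lambda^2)x^2}{4s}}.
\end{equation}
For fixed $x\ge0$, uniformly in $z\in\R$ and $s>0$,
\begin{equation}\label{R}
0\le R_x(z,s)\le1,\qquad\big|R_x(z,s)-e^{-z^2/4s}\big|\le\frac C{1+s}.
\end{equation}
Indeed, the second exponential in \eqref{defR} is within $x^2/4s$ of $1$. In
the Taylor expansion of the first one about $\lambda=0$, the linear term
integrates to $0$ and the remainder is at most $x^2/4s$.

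\begin{lem}\label{lem:eq}
The time $\tau$ has a density $f$. Put $F_0(t)=2\sqrt\pi\,t^{3/2}f(t)$. Then
\begin{equation}\label{eq}
F_x(t)=\E\big[YR_x(Y,t)\big]
-\E\Big[Z\Big(1-\frac\tau t\Big)^{-3/2}R_x(Z,t-\tau);\ \tau<t\Big]
\end{equation}
for all $t>0$ if $x>0$, and for almost all $t>0$ if $x=0$.
\end{lem}

\begin{proof}
Subtract from the law of $B_t$ the contribution of the paths already absorbed.
By the strong Markov property at $\tau$,
\begin{equation}\label{markov}
u\big(\delta(t)+x,t\big)=\E\big[g_t(Y-x)\big]
-\E\big[g_{t-\tau}(Z-x);\ \tau<t\big].
\end{equation}
This holds for every $x\ne0$, as the bound $|Z|\le C|t-\tau|$ makes the right
hand side continuous there. Take $x>0$ and subtract the same identity at $-x$,
whose left hand side is $0$. By \eqref{defR}, the difference is \eqref{eq}.

Integrating this difference over $x>0$ gives
\[
\P(\tau>t)=\E\Big[\erf\frac Y{2\sqrt t}\Big]
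-\E\Big[\erf\frac Z{2\sqrt{t-\tau}};\ \tau<t\Big].
\]
The second error function tends to $0$ as $t\downarrow\tau$, and its derivative
in $t$ is bounded by $C(t-\tau)^{-1/2}$. The derivative of the first is locally
bounded in $t>0$, uniformly in $B_0$. By Fubini's theorem $\tau$ has a density,
and for almost every $t$ we have $\E[(t-\tau)^{-1/2};\tau<t]<\infty$ and
\[
f(t)=\E\Big[\Big(\frac Yt+2\delta'(t)\Big)g_t(Y)\Big]
-\E\Big[\Big(\frac Z{t-\tau}+2\delta'(t)\Big)g_{t-\tau}(Z);\ \tau<t\Big].
\]
For such $t$, dominated convergence as $x\uparrow0$ in \eqref{markov} shows that
the terms containing $\delta'(t)$ cancel. What remains is \eqref{eq} with
$x=0$.
\end{proof}

Statements about $F_0(t)$ are henceforth meant for almost every $t$. This is
enough, since $F_0$ enters the estimates for $x>0$ only through integrals.

\section{Simple properties of $\tau$ and the value of $\alpha$}

Since $\delta$ is eventually decreasing and tends to $-\infty$, we can fix
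$t_0\ge2$ such that
\begin{equation}\label{sign}
\delta(s)\ge\delta(t)\ge\delta(s')\qquad
\text{whenever $t\ge t_0$ and $0\le s\le t\le s'$.}
\end{equation}
For $t\ge t_0$ we thus have $Y\ge0$, and $Z\ge0$ on $\{\tau<t\}$. Dropping the
second term of \eqref{eq} yields
\begin{equation}\label{apriori}
0\le F_0(t)\le\E[Y]\le C\log t\qquad(t\ge t_0).
\end{equation}
So $f(t)=\cO(t^{-3/2}\log t)$. It follows that $\log(1+\tau)$ and
$B_\tau=\delta(\tau)$ have moments of all orders, and we may define
\[
M=\E[B_0-B_\tau].
\]
This will be the limit of $F_x(t)$. The next lemma serves only to match it with
\eqref{alpha}, through the change of measure which led to that expression in
\cite{BBHR17}.

\begin{lem}\label{lem:M}
We have $M=2\sqrt\pi\,e^a\alpha$.
\end{lem}

\begin{proof}
By optional stopping and dominated convergence,
\[
\E\big[B_t-\delta(t);\ \tau>t\big]
=\E[B_0]-\E\big[\delta(t\wedge\tau)\big]\longrightarrow M.
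\]
A Brownian motion started from $y$, killed at $0$ and weighted by its final
position divided by $y$ is a Bessel-3 process. By Girsanov's theorem, the left
hand side is therefore
\[
e^{-\frac14\int_0^t\dd s\,\delta'(s)^2}\int_0^\infty\dd y\,u_0(y)\,y\,
\E\big[e^{I_t}\big],\qquad
I_t=-\frac12\int_0^t\delta'(s)\,\dd\xi^{(y)}_s
=\frac12\int_0^\infty\dd s\,m''(s)\big(\xi^{(y)}_{s\wedge t}-y\big).
\]
It remains to let $t\to\infty$ inside. Realize $\xi^{(y)}$ as $|(y,0,0)+W|$,
with $W$ a Brownian motion from $0$ in $\R^3$, and let
$W^*_s=\max_{[0,s]}|W|$. For all $t$ and $y$,
$|I_t|\le I^*:=\frac12\int_0^\infty\dd s\,|m''(s)|W_s^*$. The measure
$\frac12|m''(s)|\sqrt s\,\dd s$ has a finite mass $c$, so Jensen's inequality
and scaling give $\E[e^{I^*}]\le\E[e^{cW_1^*}]<\infty$. Dominated convergence
applies.
\end{proof}

\section{Estimating $F_x$, and proof of Theorem~\ref{main}}

The tail of the initial condition enters through
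\[
T(t)=\int_0^\infty\dd y\,u_0(y)\,y\big(1-e^{-y^2/4t}\big).
\]
From $|u_0(y)|\le C(1+y)^\nu$ and $1-e^{-y^2/4t}\le\min(1,y^2/t)$ we get
\begin{equation}\label{T}
T(t)=\cO\big(t^{1+\frac\nu2}\big)+\cO\Big(\frac{\log t}t\Big).
\end{equation}
Take $\theta=1$ if $\nu<-3$, and any $\theta\in(\frac12,-\frac{1+\nu}2)$
otherwise. In both cases $\frac12<\theta\le1$ and $\E[B_0^{2\theta}]<\infty$.
Our errors will be of size
\[
\epsilon_t=t^{-\frac12-\eta}+t^{-\theta}\log t.
\]
Finally, set $w(v)=(1-v)^{-3/2}-1$ for $0<v<1$ and $w(v)=-1$ for $v\ge1$. For a
bounded measurable function $\phi$ on $[t_0,\infty)$, define
\[
\cJ\phi(t)=\frac1{\sqrt t}\int_{t_0/t}^\infty\dd v\,J(v)\,\phi(tv),\qquad
J(v)=\frac3{4\sqrt\pi}\,v^{-3/2}\,w(v)\log\frac1v\ \ge0.
\]

The theorem rests on two propositions. The first is the large time form of
\eqref{eq}.

\begin{prop}\label{prop:F}
The function $F_0$ is bounded on $[t_0,\infty)$, and for each $x\ge0$,
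\[
F_x(t)=M-T(t)-\frac{27M}{16}\,\frac{\log^2t}t-\cJ F_0(t)+\cO(\epsilon_t).
\]
\end{prop}

The second is a calculus statement about $\cJ$.

\begin{prop}\label{prop:J}
(a) The function $\Phi(t)=1-3\sqrt{\pi/t}$ satisfies
\[
\Phi(t)=1-\frac{27}{16}\,\frac{\log^2t}t-\cJ\Phi(t)
+\cO\Big(\frac{\log t}t\Big).
\]
(b) Let $\phi$ be bounded with $\phi(t)=\cO(t^{-\kappa})$. Then $\cJ\phi(t)$ is
$\cO(t^{-\frac12-\kappa})$ if $0\le\kappa<\frac12$, and $\cO(\frac{\log t}t)$
if $\kappa>\frac12$.
\end{prop}

Their proofs are in Sections~\ref{sec:F} and~\ref{sec:J}. We first deduce the
theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D_x=F_x-M\Phi$. Subtracting $M$ times Proposition~\ref{prop:J}(a) from
Proposition~\ref{prop:F},
\begin{equation}\label{D}
D_x(t)=-T(t)-\cJ D_0(t)+\cO(\epsilon_t)\qquad(x\ge0).
\end{equation}
Choose $\gamma\in(0,\frac12)$ so small that
$\epsilon_t=\cO(t^{-\frac12-\gamma})$, that $T(t)=\cO(t^{-\gamma})$ and, if
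$\nu<-3$, that $T(t)=\cO(t^{-\frac12-\gamma})$. We insert
Proposition~\ref{prop:J}(b) into \eqref{D} three times.
\begin{itemize}
\item Since $D_0$ is bounded, $\cJ D_0=\cO(t^{-1/2})$, and so
$D_0=\cO(t^{-\gamma})$.
\item Hence $\cJ D_0=\cO(t^{-\frac12-\gamma})$ and
$D_x=-T+\cO(t^{-\frac12-\gamma})$. If $\nu\ge-3$, this error is
$o(t^{1+\frac\nu2})$ and we stop.
\item If $\nu<-3$, we now have $D_0=\cO(t^{-\frac12-\gamma})$. Hence
$\cJ D_0=\cO(\frac{\log t}t)$ and $D_x=-T+\cO(\epsilon_t)$, with $\theta=1$.
\end{itemize}
In all cases, by Lemma~\ref{lem:M}, for $x>0$,
\begin{equation}\label{final}
\frac{e^{-a}}{2\sqrt\pi}F_x(t)=\alpha\Big(1-\frac{3\sqrt\pi}{\sqrt t}\Big)
-\frac{e^{-a}}{2\sqrt\pi}T(t)+o\big(t^{1+\frac\nu2}\big)
+\cO\big(t^{-\frac12-\eta}\big)+\cO\Big(\frac{\log t}t\Big).
\end{equation}
As $F_x$, $\alpha$ and $T$ are linear in $h_0$, this extends to every bounded
$h_0$ which is $\cO(y^\nu e^{-y})$.

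Substitute \eqref{final} into \eqref{hF}, and use
$e^{-r(t)}=1-r(t)+\cO(r(t)^2)$ and $r(t)/\sqrt t=\cO(t^{-\frac12-\eta})$. With
\eqref{T}, this proves \eqref{main1}. If $u_0(y)\sim Ay^\nu$ with $-4<\nu<-2$,
we evaluate $T$ as in \cite{BBHR17}: putting $y=z\sqrt t$ and dominating with
$|u_0(y)|\le Cy^\nu$,
\[
\frac{T(t)}{t^{1+\nu/2}}\longrightarrow
A\int_0^\infty\dd z\,z^{\nu+1}\big(1-e^{-z^2/4}\big)
=-A\,2^{\nu+1}\,\Gamma\Big(1+\frac\nu2\Big)=2\sqrt\pi\,e^ab.
\]
Since $\frac{\log t}t=o(t^{1+\nu/2})$ in this range, we obtain \eqref{main2}.
For $x=0$, both sides of \eqref{main1} and \eqref{main2} vanish.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:F}}\label{sec:F}

Let $t\ge2t_0$ and write $V=\tau/t$. By \eqref{delta}, $|Z|\le C|\log V|$, and
also $|Z|\le C\log t$ on $\{V<1\}$.

\subsubsection*{Step 1: simplifying the kernel}

We claim that
\begin{equation}\label{step1}
F_x(t)=\E\big[Ye^{-Y^2/4t}-Ze^{-Z^2/4t}\big]-\E\big[Zw(V)\big]
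+\cO\Big(\frac{\log t}t\Big).
\end{equation}
By \eqref{R}, replacing $R_x(Y,t)$ by $e^{-Y^2/4t}$ in \eqref{eq} costs at most
$C\E[Y]/t=\cO(\frac{\log t}t)$. On $\{V<1\}$,
\[
\big|R_x(Z,t-\tau)-e^{-Z^2/4t}\big|
\le\frac C{1+t-\tau}+\frac{Z^2V}{4t(1-V)}\le\frac{C}{1+t-\tau},
\]
because $v(\log v)^2/(1-v)$ is bounded on $(0,1)$. So replacing $R_x(Z,t-\tau)$
by $e^{-Z^2/4t}$ costs $\cO(\frac{\log t}t)$ on $\{V\le\frac12\}$. On
$\{\frac12<V<1\}$ we have $|Z|\le C(1-V)$, and by \eqref{apriori} the cost is at
most
\[
C\,\frac{\log t}{t^{3/2}}\int_{t/2}^t\frac{\dd s}{(1-s/t)^{1/2}\,(1+t-s)}
\le C\,\frac{\log t}t\int_0^\infty\frac{\dd s}{\sqrt s\,(1+s)}.
\]
The second expectation in \eqref{eq} has now become
$\E[Z(1+w(V))e^{-Z^2/4t}]$. Removing the exponential from the part containing
$w$ costs at most $\E|Z^3w(V)|/4t$. This is $\cO(1/t)$, since $|Z^3w(V)|$ is at
most $C|\log V|^3w(V)\le C$ on $\{V<1\}$, and at most $C\log^3(1+\tau)$ on
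$\{V\ge1\}$. This proves \eqref{step1}.

\subsubsection*{Step 2: the first expectation in \eqref{step1}}

Put $\ell=-\delta(t)=\frac32\log t+\cO(1)$ and $\rho(z)=z(1-e^{-z^2/4t})$. The
expectation equals
\[
M-\E\big[\rho(B_0+\ell)-\rho(B_\tau+\ell)\big].
\]
Since $\rho(0)=\rho'(0)=0$,
\[
\rho(z+\ell)=\rho(z)+\rho(\ell)+z\rho'(\ell)
+\int_0^\ell\dd\lambda\,\big[\rho'(z+\lambda)-\rho'(\lambda)-z\rho''(\lambda)\big].
\]
By scaling, $|\rho''|\le C/\sqrt t$ and $|\rho'''|\le C/t$ on $\R$. The
integrand is thus bounded by $C\min(|z|/\sqrt t,\,z^2/t)\le C(z^2/t)^\theta$.
Apply this with $z=B_0$ and $z=B_\tau$, and subtract:
\[
\E\big[\rho(B_0+\ell)-\rho(B_\tau+\ell)\big]
=T(t)-\E\big[\rho(B_\tau)\big]+M\rho'(\ell)+\cO\big(t^{-\theta}\log t\big).
\]
Here $\E|\rho(B_\tau)|\le\E|B_\tau|^3/4t=\cO(1/t)$, while
$\rho'(\ell)=3\ell^2/4t+\cO(\ell^4/t^2)$. Consequently
\begin{equation}\label{step2}
F_x(t)=M-T(t)-\frac{27M}{16}\,\frac{\log^2t}t-\E\big[Zw(V)\big]
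+\cO\big(t^{-\theta}\log t\big).
\end{equation}

\subsubsection*{Step 3: the second expectation in \eqref{step1}}

By \eqref{sign}, $Zw(V)\ge0$. Hence \eqref{step2} gives $F_0(t)\le M+o(1)$, and
with \eqref{apriori} this shows that $F_0$ is bounded on $[t_0,\infty)$.

On $\{\tau\le t_0\}$ we have $w(V)\le C/t$, so
\[
\E\big[Zw(V)\big]=\frac1{2\sqrt{\pi t}}\int_{t_0/t}^\infty\dd v\,
v^{-3/2}w(v)\big(\delta(tv)-\delta(t)\big)F_0(tv)+\cO\Big(\frac{\log t}t\Big).
\]
Integrating $\delta'(s)=-\frac3{2s}+\cO(s^{-1-\eta})$ gives, for all
$v\ge t_0/t$,
\[
\Big|\delta(tv)-\delta(t)-\frac32\log\frac1v\Big|\le Ct^{-\eta}\,|v^{-\eta}-1|.
\]
The logarithm produces exactly $\cJ F_0(t)$, and the remainder contributes at
most
\[
Ct^{-\frac12-\eta}\int_{t_0/t}^\infty\dd v\,v^{-3/2}\,|w(v)|\,|v^{-\eta}-1|.
\]
The integrand is $\cO(v^{-\frac12-\eta})$ near $0$, $\cO(|1-v|^{-1/2})$ near
$1$ and $\cO(v^{-3/2})$ at infinity. The contribution is therefore
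$\cO(t^{-\frac12-\eta})$ if $\eta<\frac12$, and $\cO(\frac{\log t}t)$ if
$\eta=\frac12$. Thus $\E[Zw(V)]=\cJ F_0(t)+\cO(\epsilon_t)$, and \eqref{step2}
becomes the proposition.\qed

\subsection{Proof of Proposition~\ref{prop:J}}\label{sec:J}

The function $J$ is integrable, with integral $3\sqrt\pi$ (see the appendix),
and
\[
J(v)=\frac9{8\sqrt\pi}\,v^{-1/2}\log\frac1v\,\big(1+\cO(v)\big)
\qquad\text{as }v\to0.
\]
For $\phi_\kappa(t)=t^{-\kappa}$, it follows that
\[
\cJ\phi_\kappa(t)=t^{-\frac12-\kappa}\int_{t_0/t}^\infty\dd v\,J(v)\,v^{-\kappa}
=\begin{cases}
3\sqrt{\pi/t}+\cO\big(\frac{\log t}t\big)&\text{if }\kappa=0,\\[1ex]
\cO\big(t^{-\frac12-\kappa}\big)&\text{if }0<\kappa<\frac12,\\[1ex]
\frac9{16\sqrt\pi}\frac{\log^2t}t+\cO\big(\frac{\log t}t\big)
&\text{if }\kappa=\frac12,\\[1ex]
\cO\big(\frac{\log t}t\big)&\text{if }\kappa>\frac12.
\end{cases}
\]
This gives (a), because $\Phi=\phi_0-3\sqrt\pi\,\phi_{1/2}$, and (b), because
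$J\ge0$.\qed

\section*{Appendix}

\begin{lem}
We have $\int_0^\infty\dd v\,J(v)=3\sqrt\pi$.
\end{lem}

\begin{proof}
We must show that $v^{-3/2}w(v)\log(1/v)$ has integral $4\pi$. The range $v>1$
contributes $\int_1^\infty\dd v\,v^{-3/2}\log v=4$. On $(0,1)$, a primitive of
$v^{-3/2}w(v)$ is
\[
G(v)=\frac{4v-2}{\sqrt{v(1-v)}}+\frac2{\sqrt v},
\]
and $G(v)\log v$ tends to $0$ at both ends. Integrating by parts, this range
contributes
\[
\int_0^1\dd v\,\frac{G(v)}v
=\Big[8\arcsin\sqrt v-4\,\frac{1-\sqrt{1-v}}{\sqrt v}\Big]_0^1=4\pi-4.\qedhere
\]
\end{proof}

\end{document}
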